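# Locality and the limits of conjunctive and Boolean grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conjunctive and Boolean grammars extend context-free grammars with conjunction and negation. We answer three questions of Okhotin on their limits.

- Every Boolean language is recognized in deterministic space $O((n\log n)^{2/3})$. Hence the conjunctive and the Boolean languages form proper subfamilies of the context-sensitive languages.
- Some language with no Boolean grammar is recognized by a deterministic multitape machine that runs simultaneously in linear space and in time $O(n\log^8 n)$.
- Some conjunctive language has a set of lengths which, written in unary, has no Boolean grammar. Hence neither family is closed under non-erasing homomorphisms. This was previously known under the hypothesis $\mathrm P\ne\mathrm{NP}$.

The three results come from two normal forms of the parsing table. We present the first in terms of the folding technique that Grandjean, Olive and Richard developed for existential second-order logic on pictures.

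**Keywords:** conjunctive grammars, Boolean grammars, locality, pictures, space complexity, closure properties.

## Introduction

A family of grammars is understood only when we can tell which languages it fails to describe. For the conjunctive and Boolean grammars of Okhotin [Okh01, Okh04] this has proved difficult; see the survey [Okh13]. No analogue of the pumping lemma is available, and conjunctive grammars generate non-regular languages even over one letter [Jeż08]. What is known of their limits comes mainly from two sources.

***(a) Parsing algorithms.*** Boolean languages are recognized in linear space [Okh04]. A different algorithm recognizes them essentially in the time of matrix multiplication [Okh14]. Over one letter, quasi-linear time suffices [OR12]. Languages beyond these bounds have no grammar.

***(b) Hard languages.*** Conjunctive grammars can evaluate circuits [Okh11], and non-erasing homomorphic images of conjunctive languages can be NP-complete. So closure under such homomorphisms would imply $\mathrm P=\mathrm{NP}$.

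These arguments leave three questions open. The first two belong to Okhotin's list of nine problems [Okh07], and the third goes back to [Okh01].

1. Are the Boolean languages contained in $\mathrm{DSPACE}(n^{1-\varepsilon})$ for some $\varepsilon>0$? To our knowledge, it had not even been excluded that every context-sensitive language is conjunctive. Williams' simulation of time $t$ in space $O(\sqrt{t\log t})$ [Wil25] does not help directly, since the parsing table has a quadratic number of entries.
2. Is there a language with no Boolean grammar that is recognized deterministically in linear space and, simultaneously, in quadratic time? Diagonalizing against the algorithm of [OR12] meets the time bound. It misses the space bound, since a grammar with $g$ nonterminals has a table of $gn$ bits and $g$ is unbounded.
3. Are the conjunctive languages closed under non-erasing homomorphisms?

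Our first normal form has a counterpart in descriptive complexity. Grandjean, Olive and Richard [GOR12] turn a formula with $d$ variables into local constraints on a $d$-dimensional picture by three operations:

- auxiliary relations *transport* each value to the places where it is used;
- a *cumulative* relation replaces each existential quantifier;
- the picture is *folded* along its diagonals, so that $R(u,v)$ and $R(v,u)$ lie in the same pixel.

A grammar rule involves three variables: the position of a factor and the lengths $u,v$ of its two parts. We describe the parsing array in terms of the three operations. We then exploit two properties of the resulting picture: it is local, and its cumulative component changes only a bounded number of times for each factor.

### Our results:

Write $\mathrm{Conj}$ and $\mathrm{Bool}$ for the two families. We prove, with no unproved hypothesis:

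1. *On arbitrary alphabets:* $\mathrm{Conj}\subseteq\mathrm{Bool}\subseteq\mathrm{DSPACE}((n\log n)^{2/3})\subsetneq\mathrm{DSPACE}(n)$ (Theorem 2.1 and Corollary 2.6).
2. *On one letter:* some language outside $\mathrm{Bool}$ is recognized by a deterministic multitape machine in time $O(n\log^8n)$ and space $O(n)$ (Theorem 3.1).
3. *Under projection:* there is $L\in\mathrm{Conj}$ such that $\{a^{|w|}:w\in L\}\notin\mathrm{Bool}$ (Theorem 4.1).

Several other ideas are borrowed. The picture of Section 2 is a form of the parsing arrays of Kosaraju [Kos75] and of Guibas, Kung and Thompson [GKT79]; Grente and Grandjean [GG21] treat conjunctive grammars in this spirit. Evaluating blocks of a computation with the Cook–Mertz procedure [CM24] is Williams' method [Wil25].

The choice of a good scale in Section 3 adapts the depth reduction of [EGS75, Val77]. That technique counts wires, of which we have quadratically many, so we count changes of the cumulative relation instead. Saving space by recomputation goes back to [HPV77]. Guessing a few intermediate values and then diagonalizing is the strategy of [PPST83].

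Routine cost estimates are proved in the appendix.

## 1. Preliminaries

Machines are multitape Turing machines with a read-only input. Logarithms are in base 2. A subscript in $O_G(\cdot)$ lists what the constant may depend on.

### 1.1. Grammars and their tables

A *conjunctive grammar* has rules $A\to\alpha_1\,\&\cdots\&\,\alpha_m$. Equivalently, it is a finite system of language equations built from union, intersection and concatenation, interpreted by its least solution. Context-free languages may be used as constants in such a system. *Boolean grammars* also allow negated conjuncts, and $\mathrm{Conj}\subseteq\mathrm{Bool}$. We use them only through the following description.

**Definition 1.1.** A *table grammar* over $\Sigma$ is a tuple $G=(N,\iota,f,A_0)$, where $N$ is a finite set, $\iota:\Sigma\to2^N$, $f:2^{N\times N}\to2^N$ and $A_0\in N$. It assigns a set $T(w)\subseteq N$ to each nonempty word:
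$$T(a)=\iota(a)\quad(a\in\Sigma),\qquad T(w)=f\Big(\bigcup_{w=xy,\ x,y\ne\varepsilon}T(x)\times T(y)\Big)\quad(|w|\ge2).$$
We set $L(G)=\{w:A_0\in T(w)\}$ and $g=|N|$.

**Fact 1.2** (binary normal form [Okh04]). *For every $L\in\mathrm{Bool}$ there is a table grammar $G$ with $L(G)=L\setminus\{\varepsilon\}$.*

### 1.2. Tools from complexity theory

**Fact 1.3** ([CM24, Theorem 7]; see also [Wil25]). *Consider a complete $d$-ary tree of height $h$. Its leaves carry $m$-bit strings, and its inner nodes carry tables of functions $\{0,1\}^{dm}\to\{0,1\}^m$. The value at the root can be computed in space $O(dm+h\log(dm))$.*

**Fact 1.4** ([SS71]). *Two $m$-bit integers can be multiplied in time $O(m\log^2m)$.*

**Fact 1.5** ([PF79]; see [FLMV05] for uniformity). *Fix a deterministic machine. Given $m\le t$, one can write in time $t\log^{O(1)}t$ a circuit of fan-in two that simulates $t$ steps of the machine on $m$-bit inputs.*

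**Fact 1.6** ([BG70]). *Every language accepted in nondeterministic linear time is the image, under a letter-to-letter homomorphism, of an intersection of three context-free languages.*

## 2. A sublinear space bound for $\mathrm{Bool}$

**Theorem 2.1.** $\mathrm{Bool}\subseteq\mathrm{DSPACE}((n\log n)^{2/3})$.

The theorem follows from two propositions. Proposition 2.3 shows that a folded form of the table is local, and Proposition 2.4 evaluates it.

Fix a table grammar $G$ and a word $w_1\cdots w_n$ with $n\ge2$. To avoid borders, let $w_i$ be some fixed letter for every other $i\in\mathbb Z$. Put $t(i,\ell)=T(w_{i+1}\cdots w_{i+\ell})$ for $\ell\ge1$, and $t(i,0)=\emptyset$. For $u,v\ge0$, put
$$R(i,u,v)=\big(t(i,u),\,t(i+u,v)\big),\qquad \Pi(i,u,v)=t(i,u)\times t(i+u,v).$$

**Definition 2.2.** For $0\le u\le v$, the *cumulative relation* is
$$W(i,u,v)=\bigcup_{u\le k\le v}\Pi(i,k,u+v-k).$$
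The *folded picture* is the map on $\mathbb Z^3$ given by
$$P(i,u,v)=\begin{cases}\big(R(i,u,v),\,R(i,v,u),\,W(i,u,v)\big)&\text{if }0\le u\le v,\\ \sharp&\text{otherwise.}\end{cases}$$

Thus $W$ collects the factorizations of a factor, starting from the most balanced ones. The alphabet of $P$ is finite, and $P(0,0,n)$ contains $T(w_1\cdots w_n)$.

**Proposition 2.3.** *By a rule that depends only on $G$, the pixel $P(i,u,v)$ is determined by:*

- *the letter $w_{i+1}$;*
- *the truth values of $u<0$, $u=0$, $u>v$, $v=u$ and $v=u+1$;*
- *the six pixels $P(i',u-1,v)$, $P(i',u,v-1)$, $P(i',u+1,v-1)$ with $i'\in\{i,i+1\}$.*

*Proof.* The tests tell whether the pixel is $\sharp$. Assume that it is not.

*Case $u\ge1$.* The two $R$-components are obtained by transport:

| Value | Copied from the same component of |
|---|---|
| first component of $R(i,u,v)$ | $R(i,u,v-1)$ |
| second component of $R(i,u,v)$ | $R(i+1,u-1,v)$ |
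| first component of $R(i,v,u)$ | $R(i,v,u-1)$ |
| second component of $R(i,v,u)$ | $R(i+1,v-1,u)$ |

The pairs $R(i',u-1,v)$ and $R(i',v,u-1)$ are stored in $P(i',u-1,v)$. The pairs $R(i',u,v-1)$ and $R(i',v-1,u)$ are stored in $P(i',u,v-1)$ if $u<v$, and in $P(i',u-1,v)$ if $u=v$. Finally,
$$W(i,u,v)=\Pi(i,u,v)\cup\Pi(i,v,u)\cup W(i,u+1,v-1),$$
where the last term is omitted if $v\le u+1$.

*Case $u=0$.* If $v\ge2$, then $W(i,0,v)=W(i,1,v-1)$ and $t(i,v)=f(W(i,1,v-1))$. If $v\le1$, then $W(i,0,v)=\emptyset$, and we have $t(i,0)=\emptyset$ and $t(i,1)=\iota(w_{i+1})$. In all cases $R(i,0,v)=(\emptyset,t(i,v))$ and $R(i,v,0)=(t(i,v),\emptyset)$. ∎

**Proposition 2.4.** *The pixel $P(0,0,n)$ can be computed in space $O_G((n\log n)^{2/3})$.*

*Proof.* Call $u+2v$ the *level* of $(i,u,v)$. The six pixels of Proposition 2.3 lie one or two levels below the pixel they determine. Define two-dimensional slices
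$$c_\tau(i,v)=\big(P(i,\tau-2v,v),\ P(i,\tau-1-2v,v)\big).$$
Then $c_\tau(i,v)$ is computed from the coordinates, the letter $w_{i+1}$ and the four values $c_{\tau-1}(i+\alpha,v-\alpha')$ with $\alpha,\alpha'\in\{0,1\}$. For $\tau<0$ the slice is constantly $(\sharp,\sharp)$. We want $c_{2n}(0,n)$.

Cut $\mathbb Z^2$ into squares $Q(x,y)=[xb,(x+1)b)\times[yb,(y+1)b)$. The restriction of $c_\tau$ to $Q(x,y)$ is obtained from the restrictions of $c_{\tau-b}$ to the four squares $Q(x+\alpha,y-\alpha')$ by applying the rule $b$ times. This takes space $O_G(b^2+\log n)$. We extend the rule arbitrarily to ill-formed arguments.

Unfold this dependence from the square containing $(0,n)$ in slice $2n$. We get a complete 4-ary tree of height $\lceil(2n+1)/b\rceil$, with constant leaves and values of $O_G(b^2)$ bits.

We do not store this instance. A position in it has $O_G(b^2+n/b)$ bits. Such a position gives a path, hence the coordinates of a square and a slice, together with an argument of the function at that node. So every bit of the instance can be recomputed on demand in space $O_G(b^2+n/b+\log n)$.

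By Fact 1.3, the root is evaluated in space $O_G(b^2+(n/b)\log n)$. Take $b=\lceil(n\log n)^{1/3}\rceil$. ∎

With Fact 1.2, this proves Theorem 2.1.

**Remark 2.5.** The value $t(i,\ell)$ is needed at both ends, $(0,\ell)$ and $(\ell,0)$, of the segment $u+v=\ell$. Folding identifies these two ends with the point where the accumulation finishes. This is why $O(n)$ levels suffice.

**Corollary 2.6.** *Some deterministic context-sensitive language has no Boolean grammar. Moreover, the context-sensitive language of regular expressions over $\{0,1\}$ that do not denote $\{0,1\}^*$ has no Boolean grammar.*

*Proof.* The first claim follows from Theorem 2.1 and the space hierarchy theorem. The language in the second claim is complete for $\mathrm{NSPACE}(n)$ under logarithmic-space reductions of linear output length [Sto74]. If it were Boolean, we would get $\mathrm{DSPACE}(n)\subseteq\mathrm{DSPACE}((n\log n)^{2/3})$, which contradicts the same hierarchy theorem. ∎

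## 3. A non-Boolean language in quasi-linear time and linear space

**Theorem 3.1.** *There is a language $L\subseteq a^*$ with no Boolean grammar that is recognized by a deterministic machine running in time $O(n\log^8n)$ and space $O(n)$.*

The proof rests on a second normalization, Proposition 3.4. Given a short hint, it rebuilds the table of a unary grammar by a shallow circuit on blocks. Section 4 uses it again.

Let $G$ be a table grammar over $\{a\}$. Write $t(p)=T(a^p)$ and $t(0)=\emptyset$. The position $i$ no longer matters, and the cumulative relation becomes $W(i,u,v)=C(u+v,v+1)$, where
$$C(p,m)=\bigcup_{k+k'=p,\ \ 0\le k,k'<m}t(k)\times t(k').$$
For fixed $p$, this subset of $N\times N$ increases with $m$.

Let $n'$ be the least power of two greater than $n$. Fix an integer $K\ge2$ and a power of two $q\ge2$ with $q^K\le n'/2$. For $0\le\kappa\le K$ and $0\le p<n'$, put
$$\beta_\kappa=n'/q^\kappa,\qquad m_\kappa(p)=\beta_\kappa\lfloor p/\beta_\kappa\rfloor.$$
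Then $0=m_0(p)\le m_1(p)\le\dots\le m_K(p)\le p$.

**Definition 3.2.** For $1\le\kappa\le K$, the *hint at scale $\kappa$* is the map
$$Z^\kappa(p)=C(p,m_\kappa(p))\setminus C(p,m_{\kappa-1}(p)),\qquad 0\le p<n'.$$

At scale $\kappa$ we write $\beta=\beta_\kappa$ and $h=q^\kappa$. A *block* is a map from $[0,\beta)$ to $2^N$ or to $2^{N\times N}$. The table and the hint are cut into blocks
$$t_j(r)=t(j\beta+r),\qquad Z^\kappa_j(r)=Z^\kappa(j\beta+r),\qquad 0\le j<h.$$

A block of pairs can be viewed as a subset of $\{1,\dots,g^2\beta\}$. Its *code* lists its first element and then the differences of consecutive elements. Each number is written in binary, with a flag after each digit to tell whether that digit is the last. A number $d$ thus costs at most $2+2\log d\le2d$ bits, and a code has at most $2g^2\beta$ bits. Trailing zeros are ignored, and an invalid code denotes the empty block.

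**Lemma 3.3.** *For some $\kappa\in\{1,\dots,K\}$, the codes of the blocks $Z^\kappa_j$ have total length at most $4g^2n\log(2K)/K$.*

*Proof.* For each $p$, the sets $Z^1(p),\dots,Z^K(p)$ are disjoint subsets of $N\times N$. With $M=g^2n'$, some scale therefore has $m:=\sum_p|Z^\kappa(p)|\le M/K$.

If $m=0$, the codes are empty. Otherwise they list $m$ numbers whose sum is at most $M$. By concavity, their total length is at most $2m\log(2M/m)$. This function increases on $(0,M/2]$, so the length is at most $2(M/K)\log(2K)$. Finally, $n'\le2n$. ∎

A *block circuit* is an acyclic circuit whose wires carry blocks. Its gates are of the following kinds.

- $\mathsf{First}$ has no argument and returns $t_0$.
- A *constant* has no argument and returns a block of pairs specified by its code.
- $\cup$ and $\triangle$ are pointwise union and symmetric difference.
- $\mathsf{Prod}_e(X,X')$, for $e\in\{0,1\}$, returns the block $r\mapsto\bigcup_{k+k'=e\beta+r}X(k)\times X'(k')$.
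- $\mathsf{Solve}(X_0,Y)$ returns the block $X$ defined, by induction on $r$, by
$$X(r)=f\Big(Y(r)\ \cup\bigcup_{0<k\le r}\big(X_0(k)\times X(r-k)\ \cup\ X(r-k)\times X_0(k)\big)\Big).$$
- $\mathsf{Test}_r(X,Y)$, used only at the output, *accepts* iff $A_0\notin X(r)$ and $Y$ is empty everywhere.

Given arbitrary constants $Z_1,\dots,Z_{h-1}$, we define the circuit $\mathcal C_\kappa(Z)$ by $X_0=\mathsf{First}$ and, for $1\le j<h$,
$$\mathit{All}_j=\bigcup_{x,y<j}\mathsf{Prod}_{j-x-y}(X_x,X_y),\qquad \mathit{Far}_j=\bigcup_{x,y<q\lfloor j/q\rfloor}\mathsf{Prod}_{j-x-y}(X_x,X_y),$$
$$X_j=\mathsf{Solve}(X_0,\ Z_j\cup\mathit{Far}_j).$$
The unions range over those $x,y\ge0$ for which $j-x-y\in\{0,1\}$. They are computed by balanced binary trees, and an empty union is the empty constant. The output gate is
$$\mathsf{Test}_{n\bmod\beta}\Big(X_{\lfloor n/\beta\rfloor},\ \bigcup_{1\le j<h}\big((Z_j\cup\mathit{Far}_j)\,\triangle\,\mathit{All}_j\big)\Big).$$

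**Proposition 3.4.** *For every $\kappa\in\{1,\dots,K\}$:*

1. *If $\mathcal C_\kappa(Z)$ accepts for some $Z$, then $a^n\notin L(G)$.*
2. *If $a^n\notin L(G)$, then $\mathcal C_\kappa(Z^\kappa)$ accepts.*
3. *If $Z_x=Z^\kappa_x$ for all $1\le x<j$, then $\mathit{All}_j\setminus\mathit{Far}_j=Z^\kappa_j$.*
4. *The circuit has $O(q^{2K})$ gates. The number $D$ of gates on a longest path satisfies $D\beta=O(nK\log q/q)$.*

*Proof.* Let $j\ge1$, and suppose that $X_x=t_x$ for all $x<j$. Put $p=j\beta+r$ with $0\le r<\beta$. Since $m_\kappa(p)=j\beta$ and $m_{\kappa-1}(p)=q\lfloor j/q\rfloor\beta$, we have
$$\mathit{All}_j(r)=C(p,m_\kappa(p)),\qquad \mathit{Far}_j(r)=C(p,m_{\kappa-1}(p)).\tag{1}$$
Consider a decomposition of $p$ into two positive parts. If both parts are smaller than $j\beta$, it is counted in $\mathit{All}_j(r)$. Otherwise the parts are $k$ and $j\beta+(r-k)$, in some order, with $0<k\le r$. These are exactly the terms that $\mathsf{Solve}$ adds. As $p\ge\beta\ge2$, induction on $r$ gives
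$$\mathsf{Solve}(X_0,\mathit{All}_j)=t_j.\tag{2}$$

If the circuit accepts, then $Z_j\cup\mathit{Far}_j=\mathit{All}_j$ for all $j$. By (2) and induction on $j$, every $X_j$ equals $t_j$. The test then gives $A_0\notin t(n)$, which proves item 1.

Suppose next that $X_x=t_x$ for all $x<j$. By (1), $\mathit{All}_j\setminus\mathit{Far}_j=Z^\kappa_j$ and $Z^\kappa_j\cup\mathit{Far}_j=\mathit{All}_j$. If moreover $Z_j=Z^\kappa_j$, then $X_j=t_j$ by (2). Induction on $j$ gives items 2 and 3.

There are $O(h)$ unions of $O(h)$ terms, hence $O(h^2)$ gates. Apart from $X_0$, the block $X_j$ depends only on blocks $X_x$ with $\lfloor x/q\rfloor<\lfloor j/q\rfloor$. Each of the $h/q$ values of $\lfloor j/q\rfloor$ therefore adds $O(\log h)$ to the depth, and so does the final check. Thus $D=O((h/q)\log h)$. Item 4 follows from $h\beta=n'$ and $h\le q^K$. ∎

The cost of a single gate is established in the appendix.

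**Lemma 3.5.** *One machine, given $G$, $\beta$, a gate and its arguments, evaluates that gate in time $O_G(\beta\log^7\beta)$ and space $O_G(\beta)$. The code of a block can be computed within the same bounds.*

*Proof of Theorem 3.1.* We first describe a machine $\mathcal M$ that, given $(G,K,q,n)$, decides whether $a^n\in L(G)$.

It tries $\kappa=1,\dots,K$ in turn. For each $\kappa$, it computes and stores the codes of $Z^\kappa_1,Z^\kappa_2,\dots$ in order, by Proposition 3.4(3). Whenever it needs the value of a gate, it evaluates that gate by depth-first recursion, keeping only the blocks on the recursion stack. It abandons $\kappa$ if the stored codes exceed the bound of Lemma 3.3. Some scale is completed, and $\mathcal M$ then evaluates $\mathcal C_\kappa(Z^\kappa)$. Items 1 and 2 give the answer.

The size of the circuit and the number of gate evaluations are bounded in terms of $K$ and $q$ alone. So $\mathcal M$ runs in time $O_{G,K,q}(n\log^7n)$. The stack holds $O(D)$ blocks, so the space is at most
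$$c_G\Big(\frac{\log(2K)}K+\frac{K\log q}q\Big)n+O_{G,K,q}(\log n),\tag{3}$$
where $c_G$ depends only on $G$.

Now define $L$. On input $a^n$, read the exponent of 2 in $n$ as the description of a triple $(G,K,q)$. Reject if it is not one, or if $q^K>n'/2$. Otherwise run $\mathcal M$, allowing it $n$ cells and $n\lceil\log n\rceil^8$ steps. Accept iff it halts within these limits and reports $a^n\notin L(G)$. This machine has the announced complexity.

Given $G$, choose $K$ and then $q$ so that the coefficient of $n$ in (3) is below $1/2$. Infinitely many $n$ describe $(G,K,q)$. For all sufficiently large ones, $\mathcal M$ finishes within the limits, and so $a^n\in L\iff a^n\notin L(G)$. By Fact 1.2, $L\notin\mathrm{Bool}$. ∎

## 4. Non-closure under non-erasing homomorphisms

**Theorem 4.1.** *There is a conjunctive language $L$ such that $\{a^{|w|}:w\in L\}$ has no Boolean grammar.*

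A word of length $n$ has room for the hint, but not for all the bit operations of $\mathcal C_\kappa(Z)$. Its parsing table, however, has two coordinates. We let the left end of a factor select a bit operation, and the right end select the gate of the block circuit at which it is performed. The bit operations then need to be written only once per unit of depth. Proposition 4.3 makes this precise, and the theorem follows from it and Proposition 3.4.

**Definition 4.2.** A *network* of width $b$ consists of:

- $H$ nodes, one of which, $v^*$, is distinguished;
- for each node $v$, two nodes $v_1,v_2$ and a *label* $z_v$ of at most $b$ bits;
- a Boolean circuit of fan-in two and size $s\ge b$, computing a map $\Phi:(\{0,1\}^b)^3\to\{0,1\}^b$;
- a number of rounds $D\ge1$.

Let $\hat z_v$ be $z_v$ padded with zeros to length $b$. Put
$$\mathrm{val}_0(v)=0^b,\qquad \mathrm{val}_d(v)=\Phi\big(\hat z_v,\mathrm{val}_{d-1}(v_1),\mathrm{val}_{d-1}(v_2)\big).$$
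The network *accepts* if the first bit of $\mathrm{val}_D(v^*)$ is 1.

**Proposition 4.3.** *There are a conjunctive language $V$, a constant $c_0$ and a deterministic machine with the following property. Given $n\ge4$ in binary and a network with $D,H,s\le n$, the machine writes a word that belongs to $V$ iff the network accepts. It does so in time at most*
$$c_0\Big(\sum_v|z_v|+D(s+H)\log^{c_0}n\Big).$$

*Proof.* Let $\lambda=\lceil\log n\rceil$. Let $\dashv$ be an end marker, and put $\Gamma=\{0,1,\dashv\}$. Cut each word $z_v{\dashv}$ into *chunks* of length $\lambda$, the last one possibly shorter. Chunks, and the positions within a chunk, are numbered from 0.

*Step 1: a monotone program.* A program is a list of instructions, each of which is true or false at every node. Below, $x'$ and $x''$ are the binary names of earlier instructions, and $j$ is written in binary.

| Instruction | True at $v$ iff |
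|---|---|
| $\top$, resp. $\bot$ | always, resp. never |
| $\wedge\,\langle_1x'\rangle\langle_2x''\rangle$ | $x'$ and $x''$ are true at $v$ |
| $\vee\,\langle_1x'\rangle\langle_2x''\rangle$ | $x'$ or $x''$ is true at $v$ |
| $\mathsf m_e\,\langle_1x'\rangle$, with $e\in\{1,2\}$ | $x'$ is true at $v_e$ |
| $\mathsf r_c\,{\bullet}^{\mu}\langle_1j\rangle$, with $c\in\Gamma$ and $\mu<\lambda$ | chunk $j$ of $v$ exists and has $c$ at position $\mu$ |

The first symbol of an instruction is its *opcode*.

We represent each bit by two instructions, one true when the bit is 1 and one true when it is 0. By De Morgan's laws, each Boolean gate then costs $O(1)$ instructions.

Bit $k$ of $\hat z_v$ is 1 iff $z_v{\dashv}$ has 1 at position $k$. It is 0 iff that word has 0 at position $k$, or has $\dashv$ at some position $\le k$. With a chain of cumulative disjunctions, all of $\hat z_v$ is therefore represented by $O(b)$ instructions.

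Represent $\mathrm{val}_0$ by constants. For each round, add $4b$ instructions $\mathsf m_e$ that fetch the previous values at $v_1$ and $v_2$, followed by a copy of the circuit for $\Phi$.

The program has $O(Ds)$ instructions. One of them, $x^*$, is true at $v^*$ iff the network accepts. Call *rank* of an instruction the largest number of opcodes $\mathsf m_e$ on a chain of dependencies starting from it. The rank of $x^*$ is at most $D$.

*Step 2: the word.* Nodes also have binary names, and $\tilde u$ denotes the reversal of $u$. Let $\Omega$ be the concatenation of three parts.

1. The instructions in reverse order, so that operands lie to the right of their uses. The instruction named $x$ is immediately preceded by $[\tilde x]$.
2. For each node $v$ and each chunk $\gamma$ of $v$, of number $j$, the *data record* $(\tilde\jmath)\,\gamma\,[\tilde v]$.
3. $D$ copies of the list of all *node records* $\langle_0v\rangle\langle_1v_1\rangle\langle_2v_2\rangle\,!\,[\tilde v]$, followed by one more record of $v^*$.

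All the brackets, as well as $\bullet$ and $!$, are letters. The resulting alphabet $\Delta$ is fixed.

For an instruction $x$ and an occurrence $y$ of a node record, let $\Omega(x,y)$ be the factor of $\Omega$ from the opcode of $x$ to the symbol $!$ of $y$, both included. The machine outputs $\Omega(x^*,y^*)$, where $y^*$ is the last record.

Names have $O(\log n)$ bits, so each data record is written in time $O(\lambda)$. Part 2 thus takes time $O(\sum_v|z_v|+H\log n)$. We name each instruction by its round and its index within the round. Parts 1 and 3 are then produced by $O(D)$ passes over the circuit and over the list of triples $(v,v_1,v_2)$, with $\log^{O(1)}n$ steps per item. This gives the time bound.

*Step 3: the grammar.* Let $u$ range over $\{0,1\}^*$, let $\gamma$ range over $\Delta^*$, and let $\alpha$ range over the words of $\Delta^*$ that do not contain $\langle_e$. The following languages are context-free:
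$$J_e=\{\alpha\,\langle_eu\rangle\,\gamma\,[\tilde u]\},\qquad M_e=\{[\tilde u]\,\gamma\,\langle_eu\rangle\,\alpha\},$$
$$E=\bigcup_{c\in\Gamma,\ \mu\ge0,\ u}\mathsf r_c\,{\bullet}^{\mu}\,\langle_1u\rangle\,\Delta^*\,(\tilde u)\,\Gamma^{\mu}\,c\,\Gamma^*.$$
Let $V$ be the least solution of
$$\begin{aligned}V=\Delta^*!\ \cap\ \Big(&\top\Delta^*\ \cup\ EM_0\ \cup\ \big({\wedge}\Delta^*\cap J_1V\cap J_2V\big)\\ &\cup\ \big({\vee}\Delta^*\cap(J_1V\cup J_2V)\big)\ \cup\bigcup_{e=1,2}\big(\mathsf m_e\Delta^*\cap J_1VM_e\big)\Big).\end{aligned}$$
Then $V$ is conjunctive. Every word of $V$ begins with an opcode and ends with $!$. Hence every occurrence in $\Omega$ of a word of $V$ has the form $\Omega(x,y)$.

*Step 4: correctness.* Let $y$ be an occurrence of the record of $v$. We make three observations.

- Suppose that $x$ has opcode $\wedge$ or $\vee$, and that its $e$-th operand is $x'$. Then $\Omega(x,y)\in J_eV$ iff $\Omega(x',y)\in V$. Indeed, the first $\langle_e$ of the factor belongs to $x$, so $J_e$ must remove a prefix that ends with $[\tilde x']$ and is followed by an opcode.
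- Suppose that $x$ is $\mathsf m_e\langle_1x'\rangle$. Then $\Omega(x,y)\in J_1VM_e$ iff $\Omega(x',y')\in V$ for some record $y'$ of $v_e$ to the left of $y$. The prefix is treated as before. The removed suffix begins with the reversed name in $y'$, and its last $\langle_e$ belongs to $y$.
- Suppose that $x$ is $\mathsf r_c{\bullet}^\mu\langle_1j\rangle$. Then $\Omega(x,y)\in EM_0$ iff $x$ is true at $v$. Indeed, $E$ selects a data record of number $j$ with $c$ at position $\mu$, and $M_0$ checks that this same record belongs to $v$.

Induction on the instruction $x$ now gives two statements.

- If $\Omega(x,y)\in V$, then $x$ is true at $v$.
- If $x$ is true at $v$ and has rank at most $d$, and at least $d$ complete lists of node records precede $y$, then $\Omega(x,y)\in V$. In the case of $\mathsf m_e$, take $y'$ in the $d$-th list.

Applied to $x^*$ and $y^*$, they prove the proposition. ∎

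*Proof of Theorem 4.1.* Consider the following nondeterministic procedure, on input $n$ in binary.

1. Read the exponent of 2 in $n$ as the description of a pair $(G,K)$, and set $q=2^{\lceil\sqrt{\log n}\,\rceil}$.
2. Guess $\kappa\in\{1,\dots,K\}$ and codes, of at most $2g^2\beta$ bits each, for $Z_1,\dots,Z_{h-1}$.
3. Turn $\mathcal C_\kappa(Z)$ into a network of width $b=3g^2\beta$, as follows.
   - The nodes are the gates, and $v^*$ is the output gate.
   - The nodes $v_1,v_2$ are the arguments of $v$. If $v$ has none, then $v_1=v_2=v$.
   - The label of $v$ gives its kind, followed by the code for a constant or by $r$ for $\mathsf{Test}_r$.
   - The circuit $\Phi$ simulates $\beta\lceil\log\beta\rceil^8$ steps of the machine of Lemma 3.5, with $G$ and $\beta$ hard-wired (Fact 1.5). Blocks are padded to $b$ bits, and acceptance by $\mathsf{Test}_r$ is recorded in the first bit.
   - The number of rounds is the depth $D$ of $\mathcal C_\kappa(Z)$.
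4. Output the word given by Proposition 4.3.

The procedure aborts if its parameters are invalid or if it exceeds $n$ steps.

Let $A$ be the set of words $\omega\#^m$ such that $\omega$ is a possible output on input $n=|\omega|+m$; here $\#$ is a new letter. The language $A$ is accepted in nondeterministic linear time. By Fact 1.6, $A=\varphi(L_1\cap L_2\cap L_3)$, where the $L_i$ are context-free and $\varphi$ is letter-to-letter. Put
$$L=L_1\cap L_2\cap L_3\cap\varphi^{-1}(V\#^*).$$
To get a grammar for $\varphi^{-1}(V\#^*)$, replace each terminal in a grammar for $V\#^*$ by the finite set of its preimages. So $L$ is conjunctive. It contains a word of length $n$ iff some run of the procedure on $n$ outputs a word of $V$.

Fix $G$. We claim that, for a suitable $K$ and all sufficiently large $n$ describing $(G,K)$, such a run exists iff $a^n\notin L(G)$.

For fixed $K$ we have $q^K=n^{o(1)}$, so $\beta=n^{1-o(1)}$ at every scale. For large $n$, the labels therefore fit in $b$ bits, and the machine of Lemma 3.5 always halts within the simulated time. Hence, for every guess, the network accepts iff $\mathcal C_\kappa(Z)$ does.

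$\Rightarrow$ If some run outputs a word of $V$, then some $\mathcal C_\kappa(Z)$ accepts. By Proposition 3.4(1), $a^n\notin L(G)$.

$\Leftarrow$ Suppose that $a^n\notin L(G)$. Consider the run that guesses the scale of Lemma 3.3 and the hint $Z^\kappa$. Its network accepts, by Proposition 3.4(2). It remains to check that this run does not abort.

We have $D\le H=O(q^{2K})=n^{o(1)}$ and $s\le\beta\log^{O(1)}n$. Since $q$ outgrows every power of $\log n$, Proposition 3.4(4) gives, for every constant $c$,
$$D(s+H)\log^cn\ \le\ \frac{n\log^{O(1)}n}{q}+n^{o(1)}=o(n).$$
In particular, $D,H,s\le n$. This bound covers the construction of $\Phi$. The graph of $\mathcal C_\kappa(Z)$ and the labels other than the codes are produced in time $n^{o(1)}$. The codes are guessed once and copied a bounded number of times. So the run takes time at most
$$c_1\,g^2\,\frac{\log(2K)}K\,n+o(n),$$
where $c_1$ is an absolute constant. Choose $K$ so that the coefficient of $n$ is below $1/2$. For large $n$ the run then finishes in time, and the claim is proved.

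Thus $\{a^{|w|}:w\in L\}$ differs from every $L(G)$ on some nonempty word. Fact 1.2 concludes the proof. ∎

**Corollary 4.4.** *No family $\mathcal F$ with $\mathrm{Conj}\subseteq\mathcal F\subseteq\mathrm{Bool}$ is closed under letter-to-letter homomorphisms. In particular, neither $\mathrm{Conj}$ nor $\mathrm{Bool}$ is closed under non-erasing homomorphisms.*

## Some remarks about the machine model

Theorems 2.1 and 4.1 do not depend on the number of tapes. Theorem 3.1 does. It answers Question 2 for machines with several tapes, each of linear length. If the question is read as requiring quadratic time on a *single* tape, our proof does not answer it: the usual simulation gives a one-tape linear bounded automaton that runs in time $O(n^2\log^8n)$.

The languages of Theorems 3.1 and 4.1 are built by diagonalization. The proofs do not provide a combinatorial criterion that could be applied to a given language.

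## Conclusion

The normalization of [GOR12] was designed to show that a logic is captured by cellular automata. The parsing table of a grammar has a similar normal form. The locality of the folded picture gives
$$\mathrm{Conj}\subseteq\mathrm{Bool}\subseteq\mathrm{DSPACE}((n\log n)^{2/3})\subsetneq\mathrm{DSPACE}(n).$$
The monotonicity of its cumulative component lets a short hint replace most of the sequential work of a unary grammar. A deterministic machine can compute that hint in little space, and a homomorphism can guess it.

We do not know whether the exponent $2/3$ can be lowered, nor whether $\mathrm{Conj}=\mathrm{Bool}$.

## References

[BG70] R. V. Book, S. A. Greibach. Quasi-realtime languages. *Math. Systems Theory* 4, 1970.

[CM24] J. Cook, I. Mertz. Tree evaluation is in space $O(\log n\cdot\log\log n)$. *STOC*, 2024.

[EGS75] P. Erdős, R. L. Graham, E. Szemerédi. On sparse graphs with dense long paths. *Comput. Math. Appl.* 1, 1975.

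[FLMV05] L. Fortnow, R. Lipton, D. van Melkebeek, A. Viglas. Time-space lower bounds for satisfiability. *J. ACM* 52, 2005.

[FS74] M. J. Fischer, L. J. Stockmeyer. Fast on-line integer multiplication. *J. Comput. System Sci.* 9, 1974.

[GG21] T. Grente, É. Grandjean. Conjunctive grammars, cellular automata and logic. *AUTOMATA*, 2021.

[GKT79] L. J. Guibas, H. T. Kung, C. D. Thompson. Direct VLSI implementation of combinatorial algorithms. *Caltech Conference on VLSI*, 1979.

[GOR12] É. Grandjean, F. Olive, G. Richard. Descriptive complexity for pictures languages (extended abstract). arXiv:1201.5853, 2012.

[HPV77] J. Hopcroft, W. Paul, L. Valiant. On time versus space. *J. ACM* 24, 1977.

[Jeż08] A. Jeż. Conjunctive grammars generate non-regular unary languages. *Int. J. Found. Comput. Sci.* 19, 2008.

[Kos75] S. R. Kosaraju. Speed of recognition of context-free languages by array automata. *SIAM J. Comput.* 4, 1975.

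[Okh01] A. Okhotin. Conjunctive grammars. *J. Autom. Lang. Comb.* 6, 2001.

[Okh04] A. Okhotin. Boolean grammars. *Inform. and Comput.* 194, 2004.

[Okh07] A. Okhotin. Nine open problems on conjunctive and Boolean grammars. *Bull. EATCS* 91, 2007.

[Okh11] A. Okhotin. A simple P-complete problem and its language-theoretic representations. *Theoret. Comput. Sci.* 412, 2011.

[Okh13] A. Okhotin. Conjunctive and Boolean grammars: the true general case of the context-free grammars. *Comput. Sci. Rev.* 9, 2013.

[Okh14] A. Okhotin. Parsing by matrix multiplication generalized to Boolean grammars. *Theoret. Comput. Sci.* 516, 2014.

[OR12] A. Okhotin, C. Reitwießner. Parsing Boolean grammars over a one-letter alphabet using online convolution. *Theoret. Comput. Sci.* 457, 2012.

[PF79] N. Pippenger, M. J. Fischer. Relations among complexity measures. *J. ACM* 26, 1979.

[PPST83] W. Paul, N. Pippenger, E. Szemerédi, W. Trotter. On determinism versus non-determinism and related problems. *FOCS*, 1983.

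[SS71] A. Schönhage, V. Strassen. Schnelle Multiplikation großer Zahlen. *Computing* 7, 1971.

[Sto74] L. J. Stockmeyer. *The complexity of decision problems in automata theory and logic.* PhD thesis, MIT, 1974.

[Val77] L. G. Valiant. Graph-theoretic arguments in low-level complexity. *MFCS*, 1977.

[Wil25] R. R. Williams. Simulating time with square-root space. *STOC*, 2025. arXiv:2502.17779.

## Appendix A. Evaluation of block gates

We prove Lemma 3.5. The method is the on-line convolution of [FS74], applied to grammars in [OR12]. We arrange it so that it uses a linear number of bits. Below, the block length $\ell$ is any power of two.

*Simple gates.* Constants, $\cup$, $\triangle$, $\mathsf{Test}_r$ and the computation of codes need one scan with binary counters. This takes time $O_G(\ell\log\ell)$ and space $O_G(\ell)$.

*Products.* A gate $\mathsf{Prod}_e$ amounts to $g^2$ Boolean convolutions of bit vectors of length $\ell$. For large $\ell$, cut each vector into $O(\log^3\ell)$ pieces of length at most $\ell/\log^3\ell$.

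To convolve two pieces, pad each entry to $1+\log\ell$ bits, multiply the resulting integers, and test which fields of the product are nonzero. No carry crosses a field. These integers have $O(\ell/\log^2\ell)$ bits, so Fact 1.4 multiplies them in time, and hence space, $O(\ell)$.

Fetching two pieces and merging their convolution into the result also takes time $O(\ell)$. There are $O(\log^6\ell)$ pairs of pieces, and the space is reused. A product therefore takes time $O_G(\ell\log^6\ell)$ and space $O_G(\ell)$.

*The gate $\mathsf{Solve}$.* If $\ell=1$, return $f(Y(0))$. Otherwise proceed in three steps.

1. Compute the first half of $X$ recursively, from the first halves of $X_0$ and $Y$.
2. For each $r\ge\ell/2$, add to $Y(r)$ all the terms $X_0(k)\times X(r-k)$ and $X(r-k)\times X_0(k)$ with $0\le r-k<\ell/2$. This takes two products.
3. Compute the second half of $X$ recursively, from the first half of $X_0$ and the updated second half of $Y$.

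The terms left for step 3 are those with $0<k\le r-\ell/2$, so the result is correct. The arguments of each call are copied to the top of a stack tape, in linear time. Their lengths halve at each level, so the space is $O_G(\ell)$. Each of the $\log\ell$ levels costs time $O_G(\ell\log^6\ell)$, for a total of $O_G(\ell\log^7\ell)$.

*The gate $\mathsf{First}$.* Start from the block $(\emptyset,\iota(a))$ of length 2. If $X$ is the restriction of $t$ to $[0,\ell)$, then its restriction to $[\ell,2\ell)$ is $\mathsf{Solve}(X,\mathsf{Prod}_1(X,X))$, by the argument that gave (2). Doubling up to length $\beta$ takes time $O_G(\beta\log^7\beta)$ and space $O_G(\beta)$. ∎
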